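# Thin-sandwich puncture data for arbitrary separations, momenta and spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conformally flat, maximally sliced puncture data in the conformal thin-sandwich decomposition. We allow any number of black holes, and assume neither symmetry, nor large separations, nor small momenta or spins. For the original version of the formalism we prove existence and uniqueness of smooth trumpet data whose lapse vanishes only at the punctures. For the extended version we construct a solution for every choice of the parameters by minimizing the ADM mass. This solution is smooth, with positive lapse, outside a compact set of Hausdorff dimension less than one. We do not prove that this set consists of the punctures alone.

## 1. Introduction

Moving-puncture evolutions drive the spatial slices toward a trumpet geometry, in which each black hole interior ends on an infinitely long cylinder [1]. It is therefore natural to look for initial data that have this geometry from the outset. Such data were computed in [2, 3] by combining the puncture method [4] with the Bowen–York extrinsic curvature [5].

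The conformal thin-sandwich (CTS) formalism [6, 7] also supplies a lapse and a shift, for which the conformal metric is momentarily stationary. Its extended version keeps the mean curvature stationary as well. Hannam, Evans, Cook and Baumgarte [8] showed that these conditions are at odds with quasiequilibrium wormhole punctures, whose lapse must pass through zero. Baumgarte [9] observed that trumpets avoid this obstruction, and solved the original CTS equations numerically for one boosted black hole. For the extended equations he found no converging boosted solution, even at small momentum, and left their solvability open.

Rigorous results on trumpets include the existence of Bowen–York trumpets [10, 11] and solutions of the conformal method on manifolds with cylindrical ends [12–14]. These works do not treat a lapse that tends to zero along the ends. Much less is known about the extended system. Its solutions need not be unique [15, 16], and numerical branches of boosted wormhole punctures exist only up to a critical momentum [17]. The analytical work concerns small data, model problems, or the neighborhood of an assumed critical solution [16, 18]. We know of no published existence theorem for large data.

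Here we treat both versions of the formalism for any number of punctures, with arbitrary positions, momenta and spins. Theorem 1 gives unique smooth trumpet data in the original version. It contains the boosted black hole of [9], for which we also evaluate exactly a constant that was found there numerically. Theorem 2, our main result, gives a partially regular solution of the extended system. Its mass does not exceed that of any smooth conformally flat maximal data set with the same parameters.

The extended equations are known to derive from an action [19, 18], although this action is not convex [18]. The role of the lapse as a multiplier in variations of the mass is also well known (see [20]). We take the lapse-weighted tensor decomposition from [7], and the blow-up and hole-filling techniques from regularity theory [21]. The new ingredients are a concavity property of the mass and estimates that control the degenerating lapse on most spheres.

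Sections 2 and 3 collect the equations and the conditions at the punctures. Section 4 contains the two theorems and their proofs, and Section 5 discusses what remains open. Two explicit calculations are given in the Appendices.

## 2. Basic equations

We consider vacuum data with $\gamma_{ij}=\psi^4\delta_{ij}$ and $K_{ij}=\psi^{-2}A_{ij}$, where $A$ is symmetric and trace-free. Derivatives, norms and integrals refer to the flat metric. The constraints are
$$\partial_jA^{ij}=0,\qquad \Delta\psi=-\tfrac18\psi^{-7}|A|^2. \tag{1}$$
The conformal metric is momentarily stationary if
$$A=\frac{L\beta}{2\bar\alpha},\qquad (L\beta)^{ij}=\partial^i\beta^j+\partial^j\beta^i-\tfrac23\delta^{ij}\partial_k\beta^k. \tag{2}$$
Here $\beta$ is the shift and $\alpha=\psi^6\bar\alpha$ is the lapse. In the *original* CTS system (1)–(2), the densitized lapse $\bar\alpha$ is given. In the *extended* system it is determined by $\partial_tK=0$. In terms of $\phi=\alpha\psi$, this reads
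$$\Delta\phi=\tfrac78\,\phi\,\psi^{-8}|A|^2,\qquad \bar\alpha=\phi\psi^{-7}. \tag{3}$$

We write $B_r$ and $S_r$ for balls and spheres, $n$ for the outward normal, and $G=1/(4\pi|x|)$. Estimates written with $O(\cdot)$ may be differentiated, each derivative lowering the power of the radius by one. The symbol $\lesssim$ means inequality up to a constant factor, and $\approx$ means this in both directions.

The kernel of $L$ consists of the conformal Killing vectors (CKVs), which are polynomials of degree at most two. For compactly supported $\xi$, integration by parts gives $\|L\xi\|_{L^2}^2\ge2\|\partial\xi\|_{L^2}^2$. We also use the conformal Korn inequality [22]. If $D$ is a ball or a spherical shell of fixed shape and size $r$, then for each $\beta\in H^1(D)$ there is a CKV $X$ with
$$r^{-1}\|\beta-X\|_{L^2(D)}+\|\partial(\beta-X)\|_{L^2(D)}\lesssim\|L\beta\|_{L^2(D)}. \tag{4}$$
For a shell, the trace theorem then gives $\|\beta-X\|_{L^3(S_t)}\lesssim r^{1/6}\|L\beta\|_{L^2(D)}$ on all concentric spheres in $D$.

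Finally, let $A\in L^2$ be divergence-free in a ball and let $\beta\in H^1$. Testing with radial cutoffs shows that
$$\tfrac12\int_{B_t}A\cdot L\beta=\oint_{S_t}A(n,\beta-X) \tag{5}$$
for almost every $t$ and every CKV $X$.

## 3. The puncture method

Fix distinct points $x_1,\dots,x_N$, and let $\Omega$ be their complement in $\mathbb R^3$. Assign to each puncture a momentum $P_I$, a spin $J_I$ and a constant $C_I>0$. With $r=|x-x_I|$ and $n=(x-x_I)/r$, the Bowen–York tensor is $A_0=\sum_IA_I$, where
$$A_I^{ij}=\frac{C_I}{r^3}(\delta^{ij}-3n^in^j)+\frac{6}{r^3}(J_I\times n)^{(i}n^{j)}+\frac{3}{2r^2}\Big(2P_I^{(i}n^{j)}-(\delta^{ij}-n^in^j)P_I\cdot n\Big). \tag{6}$$
The maximal Schwarzschild trumpet of mass $M$ has only the first term, with $C=3\sqrt3M^2/4$. Its densitized Killing lapse $\bar\alpha_K$ vanishes like $r^{3+\sqrt2}$ [23, 9].

A thin-sandwich solution will not have $A=A_0$ in general, so we impose the parameters through surface integrals. For divergence-free $A$ and a CKV $X$, the *charge* $\frac1{8\pi}\oint A(n,X)$ is unchanged by deformations of the surface. For $A_0$ and a small sphere about $x_I$ it equals
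$$Q_I[X]=\big(P_I\cdot X+\tfrac12J_I\cdot\operatorname{curl}X-\tfrac13C_I\operatorname{div}X\big)(x_I). \tag{7}$$
We say that $A$ has the *prescribed charges* if its charges agree with those of $A_0$ on every sphere in its domain.

This condition has a useful weak form. For small $\rho$, let $V_\rho$ be the space of smooth, compactly supported vector fields $\xi$ that equal some CKV $X_I$ on each ball $B_\rho(x_I)$. A smooth $A$ on $\Omega$ is divergence-free and has the prescribed charges exactly when
$$\int A\cdot L\xi=-16\pi\sum_IQ_I[X_I]\qquad\text{for all }\xi\in V_\rho \tag{8}$$
and all small $\rho$.

## 4. Analytical results

### 4.1 Original CTS data

Let $\bar\alpha$ be smooth and positive on $\Omega$, with
$$\bar\alpha=1+O(|x|^{-1})\ \text{ at infinity},\qquad \bar\alpha=\kappa_Ir^{3+\sqrt2}\,(1+O(r))\ \text{ near }x_I, \tag{9}$$
where $\kappa_I>0$. An example is the product of $N$ densitized Killing lapses. For $N=1$ this is the choice made in [9].

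**Theorem 1.** *For all $x_I$, $P_I$, $J_I$ and $C_I>0$, equations (1) and (2) have a smooth solution on $\Omega$ with the prescribed charges and with $\psi-1,\ \beta=O(|x|^{-1})$ at infinity. Near $x_I$,*
$$A=A_0+O(r^{-11/4}),\qquad \psi=r^{-1/2}\big(f_I+O(r^{1/4})\big),\qquad \alpha=r^{\sqrt2}\big(\kappa_If_I^6+O(r^{1/4})\big), \tag{10}$$
*with a smooth positive function $f_I$ on $S^2$. In particular, each puncture is an asymptotically cylindrical end.*

*This is the only solution with these charges and this fall-off for which $A=O(r^{-3})$ and $0<\psi=O(r^{-1/2})$ at the punctures. For fixed $C_I$, the values of $\beta$ and $\operatorname{curl}\beta$ at the punctures may be prescribed freely in place of $P_I$ and $J_I$.*

**Proof.** *The shift.* Complete $\bigcup_\rho V_\rho$ in the norm $(\int|L\xi|^2/\bar\alpha)^{1/2}$. Since $\bar\alpha$ is bounded, the completion embeds in $L^6$. By (9), $\int\bar\alpha|A_0|^2<\infty$. The Riesz theorem therefore gives a $\beta$ in the completion such that $A=L\beta/(2\bar\alpha)$ satisfies $\int(A-A_0)\cdot L\xi=0$ for all $\xi$. This is (8), and $\beta$ is smooth on $\Omega$ by elliptic regularity.

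*Infinity.* Since $\beta\in L^6$, interior estimates give $\beta=O(|x|^{-1/2})$. Hence
$$\partial_j(L\beta)^{ij}=(L\beta)^{ij}\partial_j\ln\bar\alpha=O(|x|^{-7/2}),$$
which is integrable at infinity. Cut $\beta$ off inside a large ball and use the fundamental solution of the vector Laplacian, which is homogeneous of degree $-1$. This gives $\beta=O(|x|^{-1})$ and $A=O(|x|^{-2})$.

*The punctures.* On a shell of size $r$ about $x_I$ we have $\int|L\beta|^2\lesssim r^{3+\sqrt2}$. By (4), $\beta$ differs there from a CKV by at most a multiple of $r^d$ in root mean square, where $d=1+1/\sqrt2$. Compare these CKVs on overlapping dyadic shells. As $1<d<2$, their constant and linear parts converge to a CKV $X_I$, while their quadratic coefficients grow at most like $r^{d-2}$. Interior estimates then give
$$\beta-X_I=O(r^{d}). \tag{11}$$

Let $(\mathcal L\beta)^i=r^{3+\sqrt2}\partial_j\big(r^{-3-\sqrt2}(L\beta)^{ij}\big)$. By (9) and (11), $\mathcal L(\beta-X_I)=O(r^{d-1})$. We apply Kondrat'ev's expansion theorem for dilation-invariant elliptic systems [24]. It states that such a field is a finite sum of homogeneous solutions of $\mathcal L$, possibly with logarithms, whose degrees have real parts in $[d,d+1)$. The remainder is $O(r^{d'})$ for any $d'<d+1$.

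By Appendix A, the only such solutions are the quadratic CKVs and the fields that generate the first two terms of (6), and no logarithms occur. The remainder contributes $O(r^{-11/4})$ to $A$. The coefficients of the two terms are fixed by the charges. This proves the first relation in (10).

Integration by parts now gives
$$\int\bar\alpha|A|^2=-8\pi\sum_IQ_I[X_I]. \tag{12}$$
Everything so far is linear in the parameters and holds for all real $C_I$. If all $C_I$, $\beta(x_I)$ and $\operatorname{curl}\beta(x_I)$ vanish, then (7) and (12) force $A=0$, so that all $P_I$ and $J_I$ vanish. The map from the $6N$ numbers $(P_I,J_I)$ to the values $(\beta,\operatorname{curl}\beta)(x_I)$ is therefore an affine bijection. The difference of two solutions with equal charges also satisfies (11) and (12), with $Q_I=0$. Hence $\beta$ is unique.

*The conformal factor.* We use barriers, as in [11]. Put $w=|A|^2/8$. Near $x_I$ we have $r^6w=w_I+O(r^{1/4})$, where
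$$w_I=\tfrac18\big(6C_I^2+18|J_I\times n|^2\big)>0.$$
Constant barriers yield a positive solution of $-\Delta_{S^2}f_I+f_I/4=w_If_I^{-7}$.

Let $\psi_*=1+\sum_I\chi_Ir^{-1/2}f_I$, where $\chi_I$ is a cutoff equal to one near $x_I$. For large $\Lambda$,
$$|\Delta\psi_*+w\psi_*^{-7}|\le F:=\Lambda\sum_I|x-x_I|^{-9/4}(1+|x-x_I|)^{-7/4}.$$
The potential $U=G*F$ is bounded by a multiple of $r^{-1/4}$ at the punctures and of $|x|^{-1}$ at infinity. Since $w\psi^{-7}$ decreases with $\psi$, the function $\psi_*+U$ is a supersolution and $\max(\psi_*-U,1)$ is a subsolution. Solving on an exhaustion of $\Omega$ gives a solution with $|\psi-\psi_*|\le U$. Together with interior estimates, this proves (10).

For two solutions, $(\psi-\psi')_+$ is subharmonic in $\Omega$, is $o(1/r)$ at the punctures, and tends to zero at infinity. It therefore vanishes. ∎

For a single boosted black hole with the densitized Killing lapse, Appendix B shows that the shift at the puncture is exactly $-115P/(108M)$. In the notation of [9], this means $P=\frac{162}{115}P_L\simeq1.409\,P_L$. The value obtained there on a finite grid was $1.43$.

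### 4.2 Extended CTS data

By a *comparison data set* we mean a smooth solution $(\psi',A')$ of (1) on $\Omega$ that has the prescribed charges and satisfies $0<\psi'=1+M'/(2|x|)+o(|x|^{-1})$. Examples are Bowen–York wormholes, Bowen–York trumpets, and the data of Theorem 1 for any $\bar\alpha$.

**Theorem 2.** *For all $x_I$, $P_I$, $J_I$ and $C_I>0$, there are a compact set $Z$, containing the punctures and of Hausdorff dimension less than one, and a smooth solution of (1)–(3) on $\mathbb R^3\setminus Z$ with the following properties.*

*(a) The lapse satisfies $0<\alpha<1$. On approach to $Z$ we have $\psi\to\infty$ and $\alpha\to0$.*

*(b) The solution has the prescribed charges. At infinity, $\psi=1+M/(2|x|)+O(|x|^{-3/2})$ and $\phi-1,\ \beta=O(|x|^{-1})$.*

*(c) Near each puncture $\psi\gtrsim r^{-1/2}$, while the mean of $\psi$ over $S_r$ is $\lesssim r^{\gamma-1}$ for some $\gamma>0$.*

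*(d) $M\le M'$ for every comparison data set.*

By (c), the punctures lie at infinite proper distance, and $\psi$ has no wormhole term proportional to $1/r$. The proof takes up the rest of this section.

#### 4.2.1 The mass as a function of the extrinsic curvature

**Lemma 1.** *For each $A\in L^2(\mathbb R^3)$ there are functions $\psi\ge1$ and $0\le\phi\le1$ with*
$$\psi=1+G*\nu,\qquad \phi=1-7\,G*(\phi\nu/\psi),\qquad \nu=\tfrac18\psi^{-7}|A|^2, \tag{13}$$
*for which the following statements hold, where $m(A)=\int\nu$.*

*(i) If $\psi'=1+G*\mu'$ for a finite measure $\mu'\ge\frac18\psi'^{-7}|A|^2dx$, then $m(A)\le\mu'(\mathbb R^3)$.*

*(ii) $m$ is weakly lower semicontinuous on $L^2$.*

*(iii) $8m(A')\le8m(A)+\int\phi\psi^{-7}(|A'|^2-|A|^2)$ for all $A'\in L^2$.*

*(iv) $\Phi=\phi^{1/8}\psi^{7/8}$ is superharmonic, and $\Phi\ge1$.*

**Proof.** Suppose first that $w=|A|^2/8$ and $w'=|A'|^2/8$ are bounded and compactly supported. The barriers $1$ and $1+G*w$ give $\psi$, which is unique and increases with $w$. The linear equation (3) then gives $0<\phi\le1$. Put $W=w\psi^{-8}$, so that $\Delta\psi=-W\psi$ and $\Delta\phi=7W\phi$.

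In (i), Kato's inequality shows that $(\psi-\psi')_+$ is subharmonic. It vanishes at infinity, so $\psi\le\psi'$. Comparing spherical means at infinity proves (i).

For (iii), let $\psi'$ be the solution for $w'$, and put $u=\psi'/\psi$. Then
$$\partial^i(\psi^2\partial_iu)=-\psi^2u\,(w'\psi'^{-8}-W).$$
Since $u^8$ is convex in $u$, the function $v=\psi(u^8-1)/8$ satisfies
$$\Delta v+Wv\ge-\psi u^8(w'\psi'^{-8}-W).$$
Inserting $\psi u^8=8v+\psi$ in the last term, we obtain
$$-\Delta v+7Wv\le\psi^{-7}(w'-w).$$
Now multiply by $\phi$ and integrate. At infinity $v\sim(m(A')-m(A))/(4\pi|x|)$, so the left side integrates to $m(A')-m(A)$. This is (iii).

For (iv), concavity of the geometric mean gives $\Delta\Phi\le\Phi\,(\frac18\cdot7W-\frac78W)=0$. Also $\Phi\to1$ at infinity, so $\Phi\ge1$.

For general $A$ and $A'$, replace $w$ by $\min(w,j)\,1_{B_j}$, and similarly $w'$. The corresponding $\psi_j$ increase and are bounded by $1+G*w$. The $\phi_j$ are potentials of densities dominated by $7w$, so a subsequence converges almost everywhere. Dominated convergence carries (13), (i), (iii) and (iv) to the limit.

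For (ii), let $A_j\rightharpoonup A$. Along a subsequence realizing $\liminf m(A_j)$, the measures $\nu_jdx$ converge vaguely to some $\mu'$, and $\psi_j\to\psi'=1+G*\mu'$ almost everywhere. Since $\psi_j\ge1$, we have $\psi_j^{-7/2}A_j\rightharpoonup\psi'^{-7/2}A$ in $L^2$. Hence $\mu'\ge\frac18\psi'^{-7}|A|^2dx$, and (i) gives $m(A)\le\mu'(\mathbb R^3)\le\liminf m(A_j)$. ∎

#### 4.2.2 Approximate solutions

Let $\mathcal A_\rho$ be the closed affine space of symmetric trace-free $A\in L^2(\mathbb R^3)$ that satisfy (8). Put $m_\rho=\inf_{\mathcal A_\rho}m$.

For a comparison data set, $\psi'$ is positive and superharmonic on $\Omega$, so it extends to a superharmonic function on $\mathbb R^3$. Thus $\psi'=1+G*\mu'$ with $\mu'(\mathbb R^3)=2\pi M'$. Setting $A'$ to zero in the balls $B_\rho(x_I)$ produces an element of $\mathcal A_\rho$. By Lemma 1(i), $m_\rho\le2\pi M'$. In particular, Theorem 1 shows that $m_\rho$ is bounded uniformly in $\rho$.

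For $\delta>0$, the functional $8m(A)+\delta\|A\|_{L^2}^2$ has a minimizer $A$ in $\mathcal A_\rho$, by Lemma 1(ii). By Lemma 1(iii), this $A$ also minimizes the quadratic functional $\int b\,|A'|^2$ over $A'\in\mathcal A_\rho$, where $b=\phi\psi^{-7}+\delta$ is held fixed. Hence $bA$ lies in the $L^2$ closure of $LV_\rho$. That is,
$$bA=\tfrac12L\beta,\qquad b=\phi\psi^{-7}+\delta, \tag{14}$$
with $\beta$ in the closure of $V_\rho$ in the norm $\|\partial\beta\|_{L^2}$.

In the balls $B_\rho(x_I)$, which we call *excised*, $\beta$ is a CKV and $A=0$. Outside them, $A$ is divergence-free. Apart from the term $\delta$, we have a weak solution of the extended system there. We call it an *approximate solution*.

As $\delta\to0$ at fixed $\rho$, the minimum tends to $8m_\rho$, while $m(A)\ge m_\rho$. Hence $m(A)\to m_\rho$ and $\delta\|A\|_{L^2}^2\to0$. We may therefore choose a sequence of approximate solutions with
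$$\rho_k\to0,\qquad \delta_k\le\rho_k^4,\qquad \delta_k\|A_k\|_{L^2}^2\to0,\qquad \limsup m(A_k)\le2\pi M' \tag{15}$$
for every comparison data set. It remains to pass to the limit. Until Section 4.2.5, all implied constants are universal.

#### 4.2.3 Estimates for the lapse

Fix any center $x$. Write $\bar u_r$ for the mean of $u$ over $S_r$, and $[u]_t$ for the 42nd root of the mean of $u^{42}$ over $S_t$.

A positive superharmonic function on $\mathbb R^3$ has the form $u=c+G*\mu$, with $c\ge0$. The mean of $G(\cdot-z)$ over $S_r$ is $1/(4\pi\max(r,|z-x|))$, and $G(\cdot-z)$ is at least half this value throughout $B_r$. It follows that
$$\inf_{B_r}u\approx\bar u_r\approx\bar u_{2r},\qquad \mu(B_r)\lesssim r\bar u_r,\qquad \frac{d\bar u_r}{dr}=-\frac{\mu(B_r)}{4\pi r^2}\ \text{ a.e.} \tag{16}$$
The mean of $u$ over $B_r$ is also comparable to $\bar u_r$. Moreover,
$$\frac1r\int_r^{2r}[u]_t\,dt\lesssim\bar u_r. \tag{17}$$
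Indeed, by Minkowski's inequality it suffices to consider $u=G(\cdot-z)$. The case $|z-x|>4r$ is immediate. Otherwise
$$[u]_t\lesssim r^{-1}\big(r/|t-|z-x||\big)^{20/21},$$
which is integrable in $t$. Thus $\psi$ is well controlled on most spheres, even where it is unbounded.

For an approximate solution, define
$$\psi_r=\inf_{B_r}\psi,\qquad \phi_r=\sup_{B_r}\phi,\qquad b_r=\phi_r\psi_r^{-7}+\delta,\qquad e(r)=\int_{B_r}b|A|^2.$$
We write $\nu(B)$ for $\int_B\nu$.

**Lemma 2.** *For every ball,*
$$\phi_r\approx\phi_{2r},\qquad b_r(\psi_r/\psi)^{14}\lesssim b\le b_r\ \text{ in }B_r, \tag{18}$$
$$\phi_r\,\nu(B_{r/2})\lesssim e(r)\le8\phi_r\,\nu(B_r)+\delta\|A\|_{L^2}^2. \tag{19}$$

**Proof.** Apply (16) to $\Phi$, and apply to $\phi$ the mean value inequality for nonnegative subharmonic functions, which holds for every positive exponent. Then
$$\inf_{B_r}\Phi\gtrsim\operatorname*{mean}_{B_{4r}}\Phi\ge\psi_{4r}^{7/8}\operatorname*{mean}_{B_{4r}}\phi^{1/8}\gtrsim\psi_r^{7/8}\phi_{2r}^{1/8}.$$
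So $\phi\psi^7\gtrsim\phi_{2r}\psi_r^7$ in $B_r$. Evaluating this where $\psi$ is close to $\psi_r$ gives $\phi_r\gtrsim\phi_{2r}$. Multiplying it by $\psi^{-14}$ gives the lower bound for $b$.

The upper bounds in (18) and (19) follow from the definitions, since $\phi\psi^{-7}|A|^2=8\phi\nu$.

For the lower bound in (19), let $G_B$ be the Dirichlet Green operator of $B_r$. The function $g=\phi+7G_B(\phi\nu/\psi)$ is harmonic in $B_r$ and satisfies $g\ge\phi$. Also $G_B\nu\le\psi$. By the symmetry of $G_B$,
$$\int_{B_r}g\nu=\int_{B_r}\phi\nu+7\int_{B_r}\frac{G_B\nu}{\psi}\,\phi\nu\le8\int_{B_r}\phi\nu\le e(r).$$
By Harnack's inequality, $g\gtrsim\phi_{r/2}\gtrsim\phi_r$ on $B_{r/2}$. ∎

#### 4.2.4 Regularity at small energy

The differential equations and the estimates (16)–(19) are preserved if we map $B_r(x)$ to the unit ball and replace
$$\psi\to\psi/\psi_r,\quad \phi\to\phi/\phi_r,\quad A\to rA/\psi_r^4,\quad \beta\to\psi_r^3\beta/\phi_r,\quad \delta\to\delta\psi_r^7/\phi_r.$$
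We call the result *normalized*. The quantity
$$\varepsilon(x,r)=\frac{e(r)}{r\phi_r\psi_r}$$
is invariant under this rescaling.

**Lemma 3.** *There are universal constants $\theta,\varepsilon_0>0$ with the following property. If $B_r(x)$ misses the excised balls and $\varepsilon(x,r)\le\varepsilon_0$, then $\varepsilon(x,\theta r)\le\frac12\varepsilon(x,r)$.*

**Proof.** Fix $\theta<1/32$, and suppose that no $\varepsilon_0$ works. Then there are normalized solutions on $B_1$ with $\varepsilon_j=e_j(1)\to0$ and $\varepsilon_j(0,\theta)>\varepsilon_j/2$. We pass to subsequences as needed. The constants below do not depend on $\theta$.

*The coefficients.* By (19), $\nu_j(B_{1/2})\to0$. Hence $p_j=G*(\nu_j1_{B_{1/2}})$ tends to zero in $L^1_{\rm loc}$. The functions
$$h_j=\psi_j-p_j,\qquad g_j=\phi_j+7\,G*(\phi_j\nu_j\psi_j^{-1}1_{B_{1/2}})$$
are positive and harmonic in $B_{1/2}$, and $0\le g_j-\phi_j\le7p_j$.

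By (16), (18) and Harnack's inequality, $h_j\lesssim1$ and $g_j\gtrsim1$ on $B_{1/4}$. Recall that $\phi_j\le1\le\psi_j$ in $B_1$. Therefore $\psi_j\to h$ and $\phi_j\to g$ almost everywhere in $B_{1/2}$, where $h$ and $g$ are harmonic and $h\approx g\approx1$ on $B_{1/4}$.

It follows that $\hat b_j=b_j/(1+\delta_j)$ converges almost everywhere to a convex combination $\hat b$ of $gh^{-7}$ and $1$. The function $\hat b$ is smooth, and both it and its reciprocal have universal bounds in $C^1(B_{1/8})$. By (18),
$$(1+p_j)^{-14}\lesssim\hat b_j\le1\quad\text{on }B_{1/4}.$$

Call a sphere in $B_{1/4}$ *good* for $j$ if $[p_j]_t\le1$ on it. On a good sphere, the mean of $\hat b_j^{-3}$ is $\lesssim1$. For any fixed center and any compact range of positive radii, (17) shows that the measure of the set of bad radii tends to zero.

*The limit equation.* Put
$$\hat A_j=\Big(\frac{1+\delta_j}{\varepsilon_j}\Big)^{1/2}A_j,\qquad \hat\beta_j=\frac{\beta_j}{((1+\delta_j)\varepsilon_j)^{1/2}}.$$
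Then $\hat b_j\hat A_j=\frac12L\hat\beta_j$ and $\int_{B_1}\hat b_j|\hat A_j|^2=1$, so $\|L\hat\beta_j\|_{L^2(B_1)}\le2$. After subtracting CKVs, (4) gives $\hat\beta_j\rightharpoonup\hat\beta$ in $H^1(B_1)$, with $\|\hat\beta\|_{H^1}\lesssim1$. We claim that $\hat A=L\hat\beta/(2\hat b)$ is divergence-free in $B_{1/4}$.

Take a spherical shell with any center $y$, bounding a ball in $B_{1/4}$. Let $U_j$ be the union of its good spheres. On the shell, $1_{U_j}\hat b_j^{-1}$ is bounded in $L^3$ and converges in measure to $\hat b^{-1}$, so it converges in $L^2$. Hence $1_{U_j}\hat A_j\rightharpoonup\hat A$ weakly in $L^1$.

The flux of $\hat A_j$ through almost every sphere vanishes. For every continuous $f$ supported in the radii of the shell, we therefore have
$$\int f(|z-y|)\,\hat A^{il}n_l\,dz=\lim_j\int f(|z-y|)\,1_{U_j}\hat A_j^{il}n_l\,dz=0.$$
Choose $f$ to be the derivative of a radial mollifier that is constant near its center. The identity then says that the mollified divergence of $\hat A$ vanishes at $y$. This proves the claim.

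Interior estimates for this linear elliptic system give $|\hat\beta(z)-\hat\beta(0)|\lesssim|z|$ on $B_{1/16}$.

*The energy.* For large $j$, choose a good radius $t\in(\theta,2\theta)$ about the origin for which (5) holds and $\oint_{S_t}\hat b_j|\hat A_j|^2\le4/\theta$. By Hölder's inequality,
$$\|\hat A_j\|_{L^{3/2}(S_t)}\le\|\hat b_j^{1/2}\hat A_j\|_{L^2(S_t)}\,\|\hat b_j^{-1/2}\|_{L^6(S_t)}\lesssim\theta^{-1/6}.$$
The trace map from $H^1$ to $L^3(S_t)$ is compact, uniformly for $t\in[\theta,2\theta]$. Hence
$$\|\hat\beta_j-\hat\beta(0)\|_{L^3(S_t)}\lesssim\theta^{5/3}+o(1).$$
Now (5), with $X=\hat\beta(0)$, gives $e_j(\theta)/\varepsilon_j\lesssim\theta^{3/2}+o(1)$.

Finally, $\inf_{B_\theta}\psi_j\ge1$ and $\liminf_j\sup_{B_\theta}\phi_j\ge g(0)\gtrsim1$. Therefore $\varepsilon_j(0,\theta)/\varepsilon_j\lesssim\theta^{1/2}+o(1)$. This is a contradiction if $\theta$ was chosen small enough. ∎

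**Lemma 4.** *There is a universal $\varepsilon_1>0$ with the following property. Suppose that $B_r(x)$ misses the excised balls and that $\varepsilon=\varepsilon(x,r)\le\varepsilon_1$. Then the normalized fields $\psi$, $\phi$, $1/\phi$ and $\varepsilon^{-1/2}A$ are smooth on $B_{1/4}$, with universal bounds on all derivatives.*

**Proof.** Work with the normalized fields, and let $y\in B_{1/2}$. By (16) and (18), $\varepsilon(y,\frac12)\lesssim\varepsilon$. For small $\varepsilon_1$ we can iterate Lemma 3. This gives $\varepsilon(y,t)\lesssim t^\eta$ for $t\le\frac12$, with a universal $\eta\in(0,1)$. By (19),
$$\nu(B_t(y))\lesssim t^{1+\eta}\,\bar\psi_t(y)\qquad(t\le\tfrac14).$$
The last relation in (16) and Gronwall's inequality then show that $\bar\psi_t(y)\lesssim1$. Thus $\psi\approx1$ on $B_{1/2}$. The bound $\phi\psi^7\gtrsim1$ from the proof of Lemma 2 gives $\phi\approx1$ there.

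We now have $\nu(B_t(y))\lesssim t^{1+\eta}$. This Morrey bound makes the potentials $\psi$ and $\phi$ uniformly Hölder continuous on smaller balls. Define $\hat b$ and $\hat\beta$ as in Lemma 3. Schauder estimates for $\partial_j(\hat b^{-1}(L\hat\beta)^{ij})=0$ bound $\varepsilon^{-1/2}A$ in a Hölder norm. Alternating between this equation and the two Poisson equations bounds all higher derivatives. ∎

#### 4.2.5 Proof of Theorem 2

Take the sequence (15). Along a subsequence, $\nu_kdx$ converges vaguely to a finite measure $\mu$, and $\psi_k\to\psi=1+G*\mu$ in $L^1_{\rm loc}$. We may also assume that $\phi_k\to\phi$ in $L^1_{\rm loc}$. Since $b_k\le1+\delta_k$, equation (14) bounds $L\beta_k$ in $L^2$. So we may assume that $\beta_k\rightharpoonup\beta$ in $L^6$. Define
$$Z=\{\psi=\infty\}.$$

For a fixed ball, the spherical means of $\psi_k$ converge to those of $\psi$. Since $\Phi_k\ge1$, the numbers $\sup_{B_r}\phi_k$ stay bounded away from zero as $k\to\infty$.

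*Lower bound at the punctures.* Center the balls at $x_I$, and let $r>\rho_k$ be small. We drop the index $k$. By (16) and (17), we can choose $t\in(r,2r)$ such that $[\psi]_t\lesssim\psi_r$ and $\oint_{S_t}\nu\lesssim\psi_r$. By (8), we can also require that the charges on $S_t$ are $Q_I$. Taking $X=x-x_I$ gives
$$8\pi C_I\le t\oint_{S_t}|A|\le t\Big(\oint_{S_t}8\nu\Big)^{1/2}\Big(\oint_{S_t}\psi^7\Big)^{1/2}\lesssim r^2\psi_r^4.$$
Hence
$$\psi_k\gtrsim C_I^{1/4}r^{-1/2}\quad\text{on }B_r(x_I),\qquad r>\rho_k. \tag{20}$$
This passes to the limit and proves the first half of (c). In particular, the punctures belong to $Z$.

*Smoothness outside $Z$.* By (15), (16) and (19),
$$\limsup_k\varepsilon_k(x,r)\lesssim\frac{\mu(\overline{B_r(x)})}{r\,\bar\psi_r(x)}.$$
By Lemma 4, there is therefore a universal $\varepsilon_2\in(0,1)$ with the following property. If
$$\mu(\overline{B_r(x)})\le\varepsilon_2\,r\,\bar\psi_r(x) \tag{21}$$
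for some $r$ less than the distance from $x$ to the punctures, then the sequence converges smoothly near $x$. The limit has $\phi>0$ and solves (1)–(3) there.

If $x\notin Z$, then $\int_0^1\mu(B_r(x))\,r^{-2}dr<\infty$, so (21) holds for some small $r$. Hence $Z$ is closed, and we have a smooth solution on its complement. Condition (21) also holds whenever the distance from $x$ to the punctures exceeds $\mu(\mathbb R^3)/\varepsilon_2$. So $Z$ is compact.

Statement (a) follows from $0<\phi\le1<\psi$ and the lower semicontinuity of $\psi$. The charges pass to the limit on every sphere that misses $Z$.

*The size of $Z$.* At a point of $Z$ that is not a puncture, (21) fails for all small $r$. By (16), $-r\,d\bar\psi_r/dr\ge p\,\bar\psi_r$ for almost all such $r$, where $p=\varepsilon_2/(4\pi)$. Thus $\bar\psi_r$ grows at least like $r^{-p}$, and
$$\liminf_{r\to0}\,r^{p-1}\mu(\overline{B_r(x)})>0.$$
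Since $\mu$ is finite, the Vitali covering argument shows that $Z$ has Hausdorff dimension at most $1-p$.

*Infinity.* From here on, constants may depend on the parameters. On the ball $B_{|x|/2}(x)$ we have $\limsup_k\varepsilon_k\lesssim|x|^{-1}$. Lemma 4 then gives $A=O(|x|^{-3/2})$, so the density of $\mu$ is $O(|x|^{-3})$. As $\mu$ is finite, $\psi-1=O(|x|^{-1})$. By (13), $0\le1-\phi\le7(\psi-1)$, and so $\bar\alpha=1+O(|x|^{-1})$.

The argument of Section 4.1 now gives $\beta=O(|x|^{-1})$ and $A=O(|x|^{-2})$. The density of $\mu$ is therefore $O(|x|^{-4})$. This proves (b), with $2\pi M=\mu(\mathbb R^3)$. Since $\mu(\mathbb R^3)\le\liminf m(A_k)$, statement (d) follows from (15).

*Upper bound at the punctures.* We return to an approximate solution, with balls centered at $x_I$ and small $r>\rho$. Set $A_I$ to zero in $B_\rho$. Then $A-A_I$ has no charge at $x_I$, so (8) shows that (5) holds for this difference. For almost every $t\in(r,2r)$,
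$$e(t)=\int_{B_t}bA\cdot A_I+\oint_{S_t}(A-A_I)(n,\beta-X). \tag{22}$$

Put $\omega=\phi_rr^{1/2}+\delta\rho^{-3}$ and $e'=e(2r)-e(r)$. By (20), $\psi^{-7}\lesssim|x-x_I|^{7/2}$ outside $B_\rho$. Together with $|A_I|\lesssim|x-x_I|^{-3}$, this gives
$$\int_{B_{2r}}b|A_I|^2+r^{-3}b_{2r}\lesssim\omega.$$

Choose $t$ such that $[\psi]_t\lesssim\psi_r$ and $\oint_{S_t}b|A|^2\lesssim e'/r$. Choose $X$ according to (4) on $B_{2r}\setminus B_r$. Then (18) and Hölder's inequality yield
$$\|A-A_I\|_{L^{3/2}(S_t)}\lesssim r^{-1/6}\Big(\frac{e'+\omega}{b_{2r}}\Big)^{1/2},\qquad \|\beta-X\|_{L^3(S_t)}\lesssim r^{1/6}(b_{2r}e')^{1/2}.$$
The first integral in (22) is $\lesssim(e(t)\,\omega)^{1/2}$. We conclude that $e(r)\le e(t)\lesssim e'+\omega$.

Now $e'\le8\phi_{2r}\,\nu(B_{2r}\setminus B_r)+\delta\|A\|_{L^2}^2$. Use the lower bound in (19), divide by $\phi_r$, and let $k\to\infty$. By (15), the terms containing $\delta$ disappear, leaving
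$$\mu(B_{r/2})\le\Lambda\,\mu(B_{4r}\setminus B_{r/2})+\Lambda r^{1/2}$$
with a constant $\Lambda$ independent of $r$. Adding $\Lambda\mu(B_{r/2})$ to both sides gives
$$\mu(B_{r/2})\le\frac{\Lambda}{\Lambda+1}\,\mu(B_{4r})+r^{1/2}.$$
Iteration yields $\mu(B_r)\lesssim r^\gamma$ for some $\gamma\in(0,\frac12)$. By (16), $\bar\psi_r\lesssim r^{\gamma-1}$. This completes the proof of (c), and of the theorem. ∎

## 5. Discussion

In the original CTS formalism, the construction of [9] extends to any number of black holes with arbitrary separations, momenta and spins. The data are smooth and unique, and every end is a trumpet. As in [9], the black holes may be set in motion by fixing the shift at the punctures. Adding a rigid rotation to the shift expresses the same data in a corotating frame.

The extended system also has a solution for every choice of the parameters, provided that we allow a singular set of dimension less than one. Minimizing the mass takes the place of the maximum principle, which is not available for the coupled system. The proof does not follow a branch of solutions, so it is not affected by turning points like those found in [15, 17]. The lapse is positive wherever the conformal factor is finite, and it never changes sign as it does in [8].

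Theorem 2 is weaker than Theorem 1 in three respects.

1. We have not excluded points of $Z$ other than the punctures, and the metric might be incomplete at such points. We know only that they lie within a universal multiple of $M$ of the punctures, and that spheres enclosing no puncture carry no charge.
2. At the punctures we have the bounds (c), but we have not proved convergence to a cylinder. In particular, we do not decide whether the correction to the background conformal factor stays bounded, as was assumed in the computations of [9].
3. We make no claim of uniqueness. Even for one puncture without momentum or spin, we have not shown that the solution of least mass is the Schwarzschild trumpet.

## Appendix A. Homogeneous solutions at a puncture

By conformal covariance, $\mathcal L\beta=0$ is equivalent to $\operatorname{div}(e^{-\sqrt2s}L\beta)=0$ on the cylinder $ds^2+d\Omega^2$, where $s=\ln r$. Let $\beta\propto e^{\tau s}$. Then $A=\frac12e^{-\sqrt2s}L\beta\propto e^{\sigma s}$, with $\sigma=\tau-\sqrt2$. The Cartesian components of $\beta$ have degree $1+\tau$. The range needed in Section 4.1 is therefore
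$$-1/\sqrt2\le\operatorname{Re}\sigma<1-1/\sqrt2. \tag{A.1}$$

Let $Y$ be a spherical harmonic, and put $\lambda=\ell(\ell+1)$. For even parity we take $\beta=e^{\tau s}(pY\partial_s+q\nabla Y)$. Up to the factor $e^{\sigma s}$, we have $A_{ss}=a_1Y$ and $A_{sB}=a_2\nabla_BY$. The trace-free tangential part of $A$ is $q$ times the trace-free Hessian of $Y$. Here
$$a_1=\tfrac13(2\tau p+\lambda q),\qquad a_2=\tfrac12(p+\tau q).$$
The divergence vanishes if
$$\sigma a_1=\lambda a_2,\qquad 2\sigma a_2=a_1+(\lambda-2)q. \tag{A.2}$$

For $\ell\ge1$, the determinant of this system for $(p,q)$ is a nonzero multiple of $4(\sigma\tau-\lambda)^2+8\sigma\tau-10\lambda$. Its zeros are
$$\sigma\tau=\lambda-1\pm\sqrt{1+\lambda/2}.$$
For $\ell=0$ the condition is $\sigma\tau=0$. For odd parity, $\beta$ is $e^{\tau s}$ times the rotated gradient of $Y$, and the condition is $\sigma\tau=\lambda-2$.

For $\ell\ge2$ we thus have $\sigma(\sigma+\sqrt2)\ge3$ in both parities. So $\sigma$ is real and lies outside (A.1). The remaining roots are as follows.

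- For $\ell=0$, and for odd $\ell=1$, the roots are $\sigma=0$ and $\sigma=-\sqrt2$. The root $\sigma=0$ gives the first and second terms of (6), respectively.
- For even $\ell=1$, the roots are $\sigma=\pm1$ and $\sigma=\pm1-\sqrt2$. Only $\sigma=1-\sqrt2$ lies in (A.1), and it gives the quadratic CKVs.

All these roots are simple, so there are no logarithms.

## Appendix B. The boosted Schwarzschild trumpet

Let $N=1$, place the puncture at the origin, and let $\bar\alpha$ be radial. By linearity and symmetry, the part of the solution proportional to $P$ lies in the even $\ell=1$ sector, and only this part contributes to $\beta(0)$.

In this sector the momentum constraint reads $a_1'=2a_2$ and $2a_2'=a_1$, as in (A.2). Its solutions fall off like $r^{-2}$ and $r^{-4}$ in Cartesian components, and (10) excludes the second. So this part of $A$ is exactly the last term of (6), as Laguna [25] found for wormholes.

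The squared norm of that term is $\frac92r^{-4}(P^2+2(P\cdot n)^2)$. Equation (12) therefore gives
$$\beta(0)=-\frac{15}{4}\,P\int_0^\infty\frac{\bar\alpha}{r^2}\,dr. \tag{B.1}$$

Now take $\bar\alpha=\bar\alpha_K$, and set $M=1$, so that $C^2=27/16$. In terms of the areal radius $R\ge3/2$, the background satisfies [23]
$$\alpha_K^2=1-\frac2R+\frac{C^2}{R^4},\qquad \frac{dr}{r}=\frac{dR}{\alpha_KR},\qquad \bar\alpha_K=\alpha_K\frac{r^3}{R^3}.$$
The integral in (B.1) becomes $\int_{3/2}^\infty r^2R^{-4}dR$. Define
$$F=r^2\Big(R^2-2R+\frac12+\frac{C^2}{2R^3}+(R-R^2)\,\alpha_K\Big).$$
Differentiation gives $dF/dR=-\frac32C^2r^2R^{-4}$. At $R=3/2$ we have $r=0$, so $F=0$. As $R\to\infty$, expanding $\alpha_K$ shows that $F\to\frac18-\frac12C^2=-\frac{23}{32}$. The integral is therefore $23/81$. Restoring $M$, we find
$$\beta(0)=-\frac{115}{108}\,\frac PM.$$
In [9] the shift at the puncture is set to $-3P_L/(2M)$, which gives $P=\frac{162}{115}P_L$.
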